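# Which Random Hamiltonians Are Sparsifiable?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sparsifier of a sum of positive semidefinite (PSD) $r$-local terms is a reweighted sub-sum that preserves the energy of every state up to a factor $1\pm\varepsilon$. Basu, Brakensiek, and Putterman showed that $n$-qubit Hamiltonians built from a random predicate of rank $R\ge 2^{r-1}+1$ have sparsifiers with $\widetilde O(n/\varepsilon^2)$ terms. We find the exact threshold: a random predicate admits near-linear sparsifiers on all interaction hypergraphs if and only if $R\ge 2^{r-1}-1$. The optimal size is $\widetilde\Theta(n^2)$ for $2^{r-2}+2\le R\le 2^{r-1}-2$, and it is $\Omega(n^{r/2})$ at rank one.

The threshold follows from a deterministic criterion that holds at every locality. All predicates with a given kernel $K$ have near-linear sparsifiers exactly when $K$ contains no subspace $\alpha\otimes B$ with $\dim B=2$, across any bipartition of the $r$ qubits. We also improve the known bound for Quantum SAT, meaning terms of nullity at most one, from $\widetilde O(n^2/\varepsilon^2)$ to $\widetilde O(n/\varepsilon^2)$, under a weaker hypothesis. All our sparsifiers are computed in classical randomized polynomial time.

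## 1 Introduction

Let $H=H_1+\dots+H_m$ be a Hamiltonian on $n$ qubits whose terms are PSD and act on $r$ qubits each, where $r\ge2$ is a constant. An *$\varepsilon$-sparsifier* of $H$ is a weighting $w:[m]\to\mathbb R_{\ge0}$ with
$$(1-\varepsilon)H\preceq\sum_i w(i)H_i\preceq(1+\varepsilon)H .$$
Its *size* is the number of nonzero weights. A *predicate* is a nonzero PSD matrix $M\in\mathbb C^{2^r\times 2^r}$, and an *$M$-Hamiltonian* applies $M$ to each tuple in an arbitrary set of ordered $r$-tuples of distinct qubits. We write $\mathrm{SPR}(M,n,\varepsilon)$ for the optimal sparsifier size of the worst $M$-Hamiltonian on $n$ qubits.

Aharonov and Zhou [AZ19] exhibited Hamiltonians that cannot be sparsified. Basu, Brakensiek, and Putterman [BBP26] then found three large families that can: Pauli Hamiltonians, random predicates of rank at least $2^{r-1}+1$, and Quantum SAT. Together with Kothari, they later added the two-qubit Quantum Cut predicate [BBKP26].

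The result for random predicates rests on frustration. At those ranks, two overlapping terms have no common zero-energy state. A dense instance therefore has ground energy $\Omega(m)$, and uniform sampling succeeds. Once the rank is at most $2^{r-1}$, there are frustration-free instances with $\Omega(n^2)$ terms, and this argument no longer applies. This leaves the following question.

> *How small can the rank of a random predicate be before near-linear sparsification fails, and what causes the failure?*

### 1.1 Our Work

A *random predicate of rank $R$* is $M=\sum_{a=1}^R v_av_a^\dagger$, where $1\le R\le 2^r$ and $(v_1,\dots,v_R)$ has any absolutely continuous distribution on $\mathbb C^{2^r\times R}$. The hypergraph may be chosen adversarially after $M$ is drawn. Throughout, $\widetilde O$ hides a factor $\log^{O(r^2)}(mn)$, and implied constants may depend on $r$ and the predicate.

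**Theorem 1.1 (Sharp Rank Threshold).** *With probability $1$, a random predicate $M$ of rank $R$ satisfies the following.*

1. *If $R\ge 2^{r-1}-1$, then for every $\varepsilon\in(0,1)$, every $M$-Hamiltonian has an $\varepsilon$-sparsifier of size $\widetilde O(n/\varepsilon^2)$, computable in randomized polynomial time.*
2. *If $R\le 2^{r-1}-2$, then $\mathrm{SPR}(M,n,\varepsilon)=\Omega(n^2)$ for all $\varepsilon$ below a constant $\varepsilon_0(M)>0$.*

We also bound the optimal size at every other rank. Define
$$a(r,R)=\max\{t\in[r]: R(2^{t-1}-1)\le 2^{r-t+1}-2\},$$
$$b(r,R)=\max\{t\in[r]: t=1\text{ or }R\le 2^{r-t+1}+t-2\}.$$

**Theorem 1.2 (All Ranks).** *With probability $1$, a random predicate $M$ of rank $R$ satisfies*
$$\Omega\big(n^{a(r,R)}\big)\le \mathrm{SPR}(M,n,\varepsilon)\le\widetilde O\big(n^{b(r,R)}+n/\varepsilon^2\big),$$
*where the lower bound holds for $\varepsilon\le\varepsilon_0(M)$. In particular:*

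1. *If $2^{r-2}+2\le R\le 2^{r-1}-2$, then both exponents equal $2$.*
2. *With $x=r-\log_2R$, we always have $a(r,R)\ge x/2$, and $b(r,R)\le x+2$ when $R\ge 2r$.*

Thus, when the rank is a fixed fraction of $2^r$, the exponent is bounded independently of the locality.

Our next result concerns Quantum SAT, where the terms may all be different.

**Theorem 1.3 (Nullity 1).** *Suppose the $2^r\times2^r$ matrix of each term is PSD, has norm at most $1$, and has second-smallest eigenvalue at least $1/\kappa$. Then an $\varepsilon$-sparsifier of size $O_{r,\kappa}(\varepsilon^{-2}n\log^4(mn))$ can be computed in randomized polynomial time.*

The corresponding bound in [BBP26] is $\widetilde O(n^2/\varepsilon^2)$. It also assumes a uniform lower bound on the nonzero eigenvalues of all sums of at most $2r$ terms, which we do not need. Instances with disjoint terms show that $\Omega(n)$ terms can be necessary.

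### 1.2 A Criterion on the Kernel

Randomness enters the upper bound of Theorem 1.1 only through one property of $\ker M$.

**Definition 1.4.** A *line* in $(\mathbb C^2)^{\otimes r}$ is a subspace $\alpha\otimes B$, where $\alpha$ is a nonzero vector on a nonempty proper subset of the qubits and $B$ is a two-dimensional subspace on the remaining qubits. A subspace is *line-free* if it contains no line.

**Theorem 1.5 (Kernel Dichotomy).** *Let $K\subsetneq(\mathbb C^2)^{\otimes r}$, and let $\Pi$ be the orthogonal projection onto $K^\perp$.*

1. *Suppose $K$ is line-free. Every Hamiltonian whose predicates $M_1,\dots,M_m$ satisfy $\Pi/\kappa\preceq M_i\preceq\Pi$ has an $\varepsilon$-sparsifier of size $\widetilde O_K(\kappa n/\varepsilon^2)$, computable in randomized polynomial time.*
2. *Suppose $K$ contains a line. Lebesgue-almost every predicate $M$ with kernel $K$ has $\mathrm{SPR}(M,n,\varepsilon)=\Omega(n^2)$ for $\varepsilon\le\varepsilon_0(M)$.*

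The word "almost" is needed. The kernel of the three-bit parity predicate contains a line, yet Pauli predicates have near-linear sparsifiers [BBP26].

### 1.3 Broader Context and Comparison to Related Work

The closest work is [BBP26]. Besides the results above, it shows that random predicates of rank $2^{r-1}-1$ have near-linear *non-redundancy*, the largest size of an instance in which deleting any term enlarges the kernel. Its proof observes that overlapping terms force permutation symmetries on zero-energy states, and we build on that idea. Non-redundancy is a lower bound on sparsifier size, so that result does not itself provide a sparsifier.

The Quantum Cut kernel is the symmetric subspace of two qubits, which is line-free. Theorem 1.5 therefore extends the unweighted size bound of [BBKP26] to all line-free predicates of any locality. Their proof, which builds on work of Kothari, balances energy against dimension in subspaces preserved by every term. It then combines an inequality of Alon and Kozma with expander decomposition. Our outline is similar, but our terms need not preserve such subspaces, and hyperedges can overlap in many patterns. We do not recover their near-linear running time or their treatment of arbitrary weights. For weighted instances, bucketing costs us the logarithm of the weight ratio.

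Our lower bounds use the "imbalanced AND" obstruction that Brakensiek, Guruswami, and Putterman found for classical valued constraints [BGP25]. The new step is to locate that obstruction in random quantum predicates by assigning entangled states to blocks of qubits.

Several other ingredients have established precedents. Our sampling theorem is an operator analogue of Karger's cut-counting argument [Kar99]. Our decomposition combines expander decomposition [ST11] with a cleaning step in the spirit of Füredi [Für83]. We use correlation rounding as in [RT12, BH13] and path comparison as in [DS93]. Sunflowers were used to analyze generic quantum constraints in [BMR09].

### 1.4 Technical Overview

A direct application of matrix Chernoff pays the logarithm of the dimension, which is a factor of $n$. We replace it by the logarithm of a partition function $\operatorname{Tr}e^{-\beta H}$. It then suffices to show that there are few low-energy states and that each term contributes a small share of the energy.

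To prove these two facts for line-free kernels, we split the hypergraph into expanding pieces. Within a piece, qubits that always occur together are merged into *sites*. Line-freeness forces the zero-energy states of a large sunflower to be symmetric in its petals. Exchanging two petals moves several sites at once, but commutators of these exchanges isolate individual sites. Expansion then shows that the piece dominates a sum of swap Hamiltonians on complete graphs, whose spectra are explicit.

**Outline.** Section 2 collects standard tools. Sections 3 and 4 prove the sampling theorem and the decomposition. Sections 5 and 6 prove Theorem 1.5. Section 7 derives Theorems 1.1 and 1.2, and Section 8 proves Theorem 1.3.

## 2 Preliminaries

We assume $m,n\ge2$ and put $\Lambda=\ln(mn)$. Hypergraphs may have repeated edges. For an edge $T$, we write $H_T$ for its term and $\Pi_T$ for $\Pi$ applied to $T$. Traces are taken over the qubits touched by the Hamiltonian in question. Algorithms succeed with probability $1-1/\mathrm{poly}(n)$ and may depend on the fixed kernel. Exact linear algebra on matrices of constant size is counted at unit cost.

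If $0\preceq B\preceq b\,\mathrm{Id}$ and $P$ is an orthogonal projection, the triangle inequality for $\|B^{1/2}\psi\|$ gives
$$B\preceq 2PBP+2bP^\perp,\qquad PBP\preceq 2B+2bP^\perp. \tag{1}$$

Let $S$ denote von Neumann entropy. The Gibbs variational principle states that
$$\ln\operatorname{Tr}e^{-A}=\max_\rho\,\big(S(\rho)-\operatorname{Tr}\rho A\big). \tag{2}$$
In particular, the left side is convex and decreasing in the Hermitian matrix $A$.

### 2.1 Concentration Inequalities

**Fact 2.1** ([Tro15, Theorem 7.3.1]; see also [Min17])**.** *Let $X$ be a sum of independent mean-zero rectangular matrices, each of norm at most $L$. Let $V_1\succeq\mathbb E XX^\dagger$ and $V_2\succeq\mathbb E X^\dagger X$, and put $v=\max(\|V_1\|,\|V_2\|)$. For $\eta\ge\sqrt v+L/3$,*
$$\Pr[\|X\|\ge\eta]\le 4\,\frac{\operatorname{Tr}V_1+\operatorname{Tr}V_2}{v}\exp\Big(\frac{-\eta^2/2}{v+L\eta/3}\Big).$$

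Suppose $X$ has $d$ rows, and that the summands and both variance matrices have norm at most $v$. Take $V_1=v\,\mathrm{Id}_d$ and $V_2=\mathbb EX^\dagger X$. Since $\operatorname{Tr}V_2=\operatorname{Tr}\mathbb EXX^\dagger\le dv$, we get
$$\Pr[\|X\|\ge\eta]\le 8d\,e^{-\eta^2/(3v)}\qquad\text{for }2\sqrt v\le\eta\le1. \tag{3}$$
This bound does not depend on the number of columns.

### 2.2 Swap Hamiltonians

For two systems $u,v$ of equal dimension, let $U_{uv}$ exchange them, and put $\Delta(u,v)=\mathrm{Id}-U_{uv}$. Set $\Delta(u,u)=0$. For any sequence $u_0,\dots,u_\ell$,
$$\Delta(u_0,u_\ell)\preceq4\ell\sum_{a=1}^{\ell}\Delta(u_{a-1},u_a). \tag{4}$$
Indeed, $\langle\psi,\Delta(u,v)\psi\rangle=\frac12\|\psi-U_{uv}\psi\|^2$. After erasing loops, $U_{u_0u_\ell}$ is a product that uses each consecutive swap at most twice. The triangle and Cauchy–Schwarz inequalities give (4).

**Fact 2.2.** *On $s\le n$ systems of dimension $Q$, let $N=\frac1s\sum_{u<v}\Delta(u,v)$, and let $P$ project onto the symmetric subspace. Then $P^\perp\preceq2N$ and $\operatorname{Tr}n^{-2N}\le(n+1)^{Q^2+Q}$.*

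*Proof.* By Schur–Weyl duality [FH91], the space splits into at most $(s+1)^Q$ components indexed by partitions $\lambda$ of $s$. Each is the tensor product of an irreducible symmetric-group module, of dimension at most $s!/\lambda_1!\le n^{s-\lambda_1}$, and a $\mathrm{GL}_Q$-module, of dimension at most $(s+1)^{Q^2}$. The sum of all transpositions acts as the sum of the contents of $\lambda$, which is at most $\sum_a\binom{\lambda_a}2\le s(\lambda_1-1)/2$. So $N$ acts as a scalar that is at least $(s-\lambda_1)/2$. Both claims follow. ∎

## 3 Sampling from a Partition Function Bound

**Theorem 3.1.** *Let $H=\sum_{i=1}^mH_i$ with $0\preceq H_i\preceq\mathrm{Id}$. Suppose $\beta>0$, $z\ge1$ and $\tau_i\ge0$ satisfy*
$$\operatorname{Tr}e^{-\beta H}\le e^z,\qquad H_i\preceq\tau_iH .$$
*For $\varepsilon\in(0,1)$, put $J=\lceil\log_2m\rceil$ and $A=42(2J+2)^2/\varepsilon^2$. Keep term $i$ independently with probability $p_i=\min\{1,A(\beta+z\tau_i)\}$, giving it weight $1/p_i$. The result is an $\varepsilon$-sparsifier with probability at least $1-e^{-z}$.*

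*Proof.* We may assume $\beta<1$, since otherwise every term is kept. Every term vanishes on $\ker H$, so we work on the range of $H$. Put $B_i=H_i^{1/2}H^{-1/2}$, so that $\sum_iB_i^\dagger B_i=\mathrm{Id}$. Let $\xi_i$ indicate that term $i$ is kept. We must show that $\|X\|\le\varepsilon$, where
$$X=\sum_{i:\,p_i<1}(\xi_i/p_i-1)B_i^\dagger B_i .$$

Let $\lambda=z/\beta\ge1$. Let $P_0$ be the spectral projection of $H$ for $(0,\lambda]$, and for $1\le j\le J$ let $P_j$ be the one for $(2^{j-1}\lambda,2^j\lambda]$. These sum to the identity because $\|H\|\le m$. The partition function bound gives
$$\operatorname{rank}P_j\le e^{(2^j+1)z}.$$
Write $P_{\ge j}=\sum_{k\ge j}P_k$. We have $\|B_i\|^2\le\tau_i$, and $\|B_iP_{\ge j}\|^2\le 1/(2^{j-1}\lambda)$ for $j\ge1$. Hence, whenever $p_i<1$,
$$\|B_iP_{\ge j}\|^2/p_i\le v_j:=2/(2^jAz)\qquad(0\le j\le J).$$

Consider $X_j=P_jXP_{\ge j}$. Each of its summands has norm at most $v_j$, and
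$$\mathbb EX_jX_j^\dagger\preceq\sum_{i:\,p_i<1}\frac1{p_i}P_jB_i^\dagger\big(B_iP_{\ge j}B_i^\dagger\big)B_iP_j\preceq v_jP_j .$$
The same calculation gives $\mathbb EX_j^\dagger X_j\preceq v_jP_{\ge j}$. Apply (3) with $\eta=\varepsilon/(2J+2)$. As $A\eta^2=42$,
$$\Pr[\|X_j\|\ge\eta]\le8e^{(2^j+1)z-7\cdot2^jz}\le8e^{-5\cdot2^jz}.$$
These probabilities sum to less than $e^{-z}$. Finally, $X=\sum_j(P_jXP_{\ge j}+P_{\ge j+1}XP_j)$, so $\|X\|\le2\sum_j\|X_j\|\le\varepsilon$ when none of the bad events occurs. ∎

We will apply the theorem separately to the parts of a partition of the terms, always with $z\ge10\Lambda$. A union bound handles all parts at once, and the union of their sparsifiers sparsifies $H$. By a scalar Chernoff bound, its size is $O(\sum_ip_i+\Lambda)$ with high probability.

## 4 Decomposing Interaction Hypergraphs

### 4.1 Clean Expanding Pieces

Let $F$ be an $r$-partite hypergraph with edges in $V_1\times\dots\times V_r$, and let $V(F)$ be its set of non-isolated vertices. Write $d(v)$ for degrees and $d(u,v)$ for the number of edges containing both $u$ and $v$.

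Position $j$ *determines* position $i$ if any two edges that agree at $j$ also agree at $i$. We call $F$ *$L$-clean* if, whenever $j$ does not determine $i$,
$$d(u,v)\le d(v)/L\qquad\text{for all }u\in V_i,\ v\in V_j. \tag{5}$$

The *edge walk* moves from an edge to a uniformly random vertex of it, and then to a uniformly random edge through that vertex. Its transition matrix is symmetric and PSD. Taking the two steps in the other order gives the *vertex walk*, which has the same nonzero eigenvalues.

**Lemma 4.1.** *Fix $r$ and $L>1$. In polynomial time, any $m$ ordered $r$-tuples on $n$ vertices can be partitioned into $r$-partite pieces $F$, each with a number $D_F>0$, such that:*

1. *each $F$ is $L$-clean and has minimum degree at least $D_F$;*
2. *each edge walk has spectral gap $\Omega(\Lambda^{-2})$;*
3. *$\sum_F|F|/D_F=\widetilde O(n)$, and consequently $\sum_F|V(F)|=\widetilde O(n)$.*

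*Proof.* First split the edges into $O_r(\log m)$ families that are $r$-partite, by repeatedly extracting an $r^{-r}$ fraction as in [BBP26, Section 2].

We process a family $E$ as follows. Put $D=|E|/(4n)$ and $\phi=1/(4r^2\log_2(rm))$. Maintain a collection of vertex-disjoint parts, initially just $E$. Degrees are measured in the current parts, and isolated vertices are discarded. Apply the following operations for as long as possible.

- **Low degree.** If $d(v)<D$, move all edges through $v$ to a *leftover* family.
- **Heavy pair.** Suppose $j$ does not determine $i$ in $E$, and (5) fails for $u,v$. Remove all edges containing both. If this is the $k$th such operation for $v$, put these edges in a family $E_{j,i,k}$.
- **Sparse cut.** Suppose a part has spectral gap below $\phi^2/2$. The algorithmic Cheeger inequality [SJ89] for the vertex walk finds a nonempty set $Y$, holding at most half of the total degree of the part, with
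$$\tfrac1r\sum_{u\in Y,\,v\notin Y}d(u,v)\le\phi\sum_{u\in Y}d(u).$$
Move the crossing edges to the leftover family and split the part along $Y$.

Each operation removes an edge or splits a part, so this takes polynomial time. The surviving parts are output with $D_F=D$. They satisfy items 1 and 2, and together they contribute at most $4n$ to $\sum|F|/D_F$. All other nonempty families are processed recursively. It remains to count them.

Low-degree operations remove at most $nD=|E|/4$ edges. For a sparse cut, charge $r\phi$ to each incidence between an edge and a vertex of $Y$. This pays for the crossing edges. An incidence is charged at most $\log_2(rm)$ times, since the total degree of its part halves each time. Sparse cuts thus remove at most $|E|/4$ edges, and the leftover family has size at most $|E|/2$.

A heavy-pair operation multiplies $d(v)$ by less than $1-1/L$, so $k\le1+L\ln m$. In $E_{j,i,k}$, position $j$ determines position $i$, because each $v\in V_j$ occurs with only one $u\in V_i$. Determination also passes to subfamilies.

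So processing $E$ creates one family of at most half the size, and $O(\log m)$ families with strictly more determined pairs of positions. There are at most $r^2$ such pairs, so $\Lambda^{O(r^2)}$ families are processed in total. The last assertion follows from $D_F|V(F)|\le r|F|$. ∎

**Blocks and sites.** Within a piece, group mutually determining positions into *blocks*, numbered $1,\dots,t$. The restriction $T(i)$ of an edge $T$ to block $i$ is a *site*. Distinct sites are disjoint, so we regard $F$ as a $t$-partite hypergraph on sites, each a quantum system of dimension at most $2^r$. Degrees and (5) are unchanged.

This hypergraph is *reduced*, meaning that no two distinct blocks determine each other. Determination is then a partial order. Let $C_j\ni j$ be the set of blocks determined by $j$, and let $\overline C_j$ be its complement. All edges through a site $T(j)$ share the *core* $T(C_j)$. We call $T(\overline C_j)$ the *petal*.

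### 4.2 Kernels without Product Vectors

The next lemma is a form of monogamy of entanglement. Its proof adapts the conditioning method of [RT12, BH13].

**Lemma 4.2.** *Let $K$ be a subspace of a tensor product of $t$ finite-dimensional spaces, and let $\Pi$ project onto $K^\perp$. Suppose $K$ contains no nonzero product vector. There are $L,c>0$ such that every reduced $L$-clean $t$-partite hypergraph $F$ satisfies*
$$\sum_{T\in F}\Pi_T\succeq c|F|\,\mathrm{Id}.$$

*Proof.* Fix an informationally complete measurement with finitely many outcomes on each factor. For a density matrix $\sigma$ on the $t$ factors, let $I_j(\sigma)$ be the mutual information between the outcomes on $C_j$ and those on $\overline C_j$.

If every $I_j(\sigma)$ vanishes, then $\sigma$ is a product across each of these cuts. The cuts separate every two blocks, since $F$ is reduced. So $\sigma$ is a full product, and its support is not contained in $K$. By compactness, and since there are finitely many partial orders on $[t]$, some $c_0>0$ satisfies
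$$\operatorname{Tr}\sigma\Pi+\sum_jI_j(\sigma)\ge c_0\qquad\text{for all }\sigma .$$

Fix a unit vector $\psi$ on all sites, and let $X$ be the outcome of measuring every site. If a set $Y$ of sites is disjoint from $T$, we may apply the last inequality to the state on $T$ conditioned on $X_Y$. Averaging over $X_Y$ gives
$$\langle\psi,\Pi_T\psi\rangle+\sum_jI\big(X_{T(C_j)}:X_{T(\overline C_j)}\mid X_Y\big)\ge c_0. \tag{6}$$

We now choose $Y$ so that the information terms are small, using parameters $k,p,h$. Let $Y_0=\varnothing$ and $Y_{a+1}=Y_a\cup Z_a$, where each $Z_a$ contains each site independently with probability $p$. Let $\Phi_j(a)$ be the conditional Shannon entropy of $X_{T(C_j)}$ given $X_{Y_a}$, averaged over $Y_a$ and a uniform edge $T$. It is nonincreasing in $a$ and lies in $[0,b]$ for a constant $b$. Hence some $a<k$ satisfies
$$\sum_j\big(\Phi_j(a)-\Phi_j(a+1)\big)\le tb/k .$$

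Fix $j$ and the site $T(j)$, and draw $h$ independent uniform edges through it. By (5), their petals are pairwise disjoint except with probability $th^2/L$. When they are disjoint, flag the petals contained in $Z_a$. Otherwise, flag each independently with probability $p^{|\overline C_j|}$. In both cases the flags have the same product distribution, so they are independent of the petals.

Select the first flagged petal, or the first petal if none is flagged. It is distributed as the petal of a uniform edge through $T(j)$, independently of $Y_a$. It lies inside $Z_a$ except with probability $\eta=th^2/L+(1-p^t)^h$. Since conditioning does not increase entropy,
$$\mathbb E\,I\big(X_{T(C_j)}:X_{T(\overline C_j)}\mid X_{Y_a}\big)\le\Phi_j(a)-\Phi_j(a+1)+b\eta .$$

Finally, $T$ meets $Y_a$ with probability at most $tkp$. Averaging (6) yields
$$\mathbb E_T\langle\psi,\Pi_T\psi\rangle\ge c_0(1-tkp)-tb/k-tb\eta .$$
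Choose $k$ large, then $p$ small, then $h$ large, and then $L$ large. The right side is then at least $c_0/2$. ∎

## 5 Sparsifying Line-Free Hamiltonians

In this section $K$ is line-free, and we prove Theorem 1.5(1). A vector *satisfies* an edge $T$ if it lies in $\ker\Pi_T$.

### 5.1 Analyzing Intersecting Terms

A *sunflower* is a family of tuples that agree on a nonempty proper set of positions and are pairwise disjoint elsewhere.

**Lemma 5.1.** *There is $k=k(K)$ such that any vector satisfying all edges of a sunflower with $k$ petals is invariant under exchanging any two of its petals.*

*Proof.* Let $\mathcal A$ and $\mathcal B$ be the spaces of the core and of one petal. Let $\mathcal W\subseteq\mathcal A\otimes\mathcal B\otimes\mathcal B$ consist of the vectors that satisfy the first two edges and are antisymmetric in their petals. Let $K'\subseteq\mathcal W\otimes\mathcal B$ consist of the vectors that also satisfy a third edge.

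We claim that $K'$ contains no nonzero product $f\otimes\beta$. Such a product would have
$$f\in A_\beta\otimes\mathcal B\otimes\mathcal B,\qquad\text{where }A_\beta=\{\alpha:\alpha\otimes\beta\in K\}.$$
Line-freeness gives $\dim A_\beta\le1$, so $f=\alpha\otimes\omega$ with $\omega$ nonzero and antisymmetric. The support $B$ of $\omega$ on the first petal has dimension at least two. The first edge forces $\alpha\otimes B\subseteq K$, contradicting line-freeness.

Now let $\psi$ satisfy the sunflower, and let $U$ exchange the first two petals. Then $U\psi$ also satisfies the sunflower. Apart from qubits outside the sunflower, $\psi-U\psi$ lies in $\mathcal W\otimes\mathcal B^{\otimes(k-2)}$ and obeys the constraint $K'$ on each remaining petal.

These constraints form a star with center $\mathcal W$. For $k\ge4$, this star is reduced and $(k-2)$-clean. Once $k$ is large enough, Lemma 4.2 gives $\psi-U\psi=0$. ∎

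We next pass from exchanges of petals to exchanges of single sites. Fix the blocks and the sets $C_j$ of a piece, and build an infinite model hypergraph in stages. Start with one root edge. At each stage, for every existing edge $T$ and every $j$ with $\overline C_j\ne\varnothing$, add a *$j$-child* that agrees with $T$ on $C_j$ and has new sites elsewhere. Every edge forms an infinite sunflower with its $j$-children.

Let $W_i$ be the set of sites in block $i$ of the model. Let $\Gamma$ be the permutation group generated by the petal exchanges between edges and their children. Its elements have finite support and preserve each $W_i$.

**Lemma 5.2.** *If $i\notin C_j$ for some $j$, then $\Gamma$ contains every finitely supported even permutation of $W_i$.*

*Proof.* Call a set $B$ of blocks *movable* if, for every edge $T$ and every finite set $Y$ of sites, some $g\in\Gamma$:

- moves $T(l)$ for every $l\in B$;
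- fixes every site in the blocks outside $B$;
- fixes every site in $Y\setminus T$.

Each $\overline C_j$ is movable, using a $j$-child whose petal avoids $Y$.

Suppose $B$ and $B'$ are movable. Choose $g$ for $(B,T,Y)$, and then $g'$ for $(B',T,Y\cup\operatorname{supp}g)$. Their supports meet exactly in the sites $T(l)$ with $l\in B\cap B'$. Permutations with disjoint supports commute, while the commutator of two permutations whose supports share exactly one point is a $3$-cycle through that point. So $[g,g']$ is a $3$-cycle through $T(l)$ in each block $l\in B\cap B'$, and is trivial in the other blocks. It also fixes $Y\setminus T$. Thus $B\cap B'$ is movable. Taking $B'=B$ shows that witnesses can always be chosen to be $3$-cycles in each block.

In particular, the set
$$B=\bigcap_{j:\,i\notin C_j}\overline C_j$$
is movable and contains $i$. Every $l\in B$ determines $i$, since otherwise $\overline C_l$ would appear in the intersection and exclude $l$. By induction along the partial order, we may assume the lemma for all $l\in B\setminus\{i\}$, and so cancel the $3$-cycles in those blocks. Therefore, for every $T$, the group $\Gamma$ contains single $3$-cycles $(T(i)\ x\ y)$ with $x,y$ outside any prescribed finite set.

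If $T'$ is a child of $T$, choose $x,y\notin T'$. Conjugating by the petal exchange gives $(T'(i)\ x\ y)\in\Gamma$. Hence the supports of the $3$-cycles in $\Gamma$ form a connected hypergraph on $W_i$. Such a family of $3$-cycles generates the alternating group. ∎

**Lemma 5.3.** *Let $T$ be the root, let $T'$ be a $j$-child of it, and let $i\notin C_j$. There are a constant $c$ and a finite set $\mathcal S\ni T,T'$ of edges, closed under taking parents, such that*
$$\Delta(T(i),T'(i))\preceq c\sum_{T''\in\mathcal S}\Pi_{T''}.$$

*Proof.* Choose a set $W\subseteq W_i$ of $2^r+1$ sites containing $u=T(i)$ and $u'=T'(i)$. By Lemma 5.2, every even permutation of $W$ is a word in the generators of $\Gamma$. Fix one word for each. For every generator used, put into $\mathcal S$ a sunflower with $k$ petals that includes the two exchanged petals. Then add $T$, $T'$ and all ancestors.

By Lemma 5.1, a vector $\psi$ satisfying $\mathcal S$ is fixed by every even permutation of $W$. So $\psi-U_{uu'}\psi$ is totally antisymmetric on $W$. It must vanish, because $|W|$ exceeds the dimension of a site.

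Thus the kernel of $\sum_{\mathcal S}\Pi_{T''}$ is contained in the kernel of $\Delta(u,u')$. Both are fixed finite PSD matrices, so a suitable $c$ exists. ∎

### 5.2 Building Sparsifiers

There are finitely many choices of blocks, partial order, $i$ and $j$. Hence $c$ and $|\mathcal S|$ are bounded in terms of $K$. Choose $L\ge4r|\mathcal S|^2$ for all of these choices, and apply Lemma 4.1.

Fix a piece $F$, and put $D=D_F$ and $G=\sum_{T\in F}\Pi_T$. Let $N_i$ be the operator of Fact 2.2 on the sites of $F$ in block $i$, and let $N=\sum_iN_i$.

**Lemma 5.4.** *$N\preceq\mu G$ for some $\mu=O_K(\Lambda^6/D)$.*

*Proof.* Fix a block $i$. We first bound one step of the edge walk. Let $T$ be a uniform edge and $T'$ a uniform edge through $T(j)$. We claim that
$$\mathbb E\,\Delta(T(i),T'(i))\preceq O_K(1)\cdot G/|F|. \tag{7}$$
If $i\in C_j$, the left side is zero, so assume $i\notin C_j$.

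Call two edges through a site of block $j$ *good* if their petals are disjoint. Extend $T,T'$ to a random image of $\mathcal S$ in $F$, mapping each further $l$-child to a uniform edge through the block-$l$ site of its parent's image. Every edge of this image is marginally uniform in $F$.

Condition on a good pair $T,T'$. By (5), the probability that some newly drawn site repeats an earlier one is at most $r|\mathcal S|^2/L\le1/2$. If no site repeats, the image is an isomorphic copy of $\mathcal S$, and Lemma 5.3 applies. All operators involved are PSD, so averaging gives
$$\mathbb E\big[\mathbf 1_{\text{good}}\,\Delta(T(i),T'(i))\big]\preceq2c|\mathcal S|\,G/|F|. \tag{8}$$

To remove the indicator, draw a third edge $T''$ through $T(j)$. Whatever $T$ and $T'$ are, $T''$ is good with both of them with probability at least $1-2r/L\ge1/2$. Apply (4) to the path $T(i),T''(i),T'(i)$ on that event. Both $(T,T'')$ and $(T',T'')$ are distributed as the pair in (8), so (7) follows.

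Now run the stationary edge walk for $\ell=O(\Lambda^3)$ steps. By the spectral gap, each ordered pair of edges occurs as its endpoints with probability at least $1/(2|F|^2)$. Applying (4) along the walk and (7) at every step gives
$$\frac1{|F|^2}\sum_{T,T'\in F}\Delta(T(i),T'(i))\preceq O_K(\ell^2)\,G/|F| .$$

Finally, route each pair of sites $u,v$ in block $i$ through $T'(i)$, for a uniform edge $T'$. By (4) and the minimum degree bound,
$$N_i\preceq8\sum_u\mathbb E_{T'}\Delta(u,T'(i))\preceq\frac8{D|F|}\sum_{T,T'\in F}\Delta(T(i),T'(i))\preceq O_K(\ell^2/D)\,G .$$
Summing over $i$ completes the proof. ∎

*Proof of Theorem 1.5(1).* The Hamiltonian $H_F$ of the piece satisfies $H_F\succeq G/\kappa$. We check the two hypotheses of Theorem 3.1.

Put $\beta=2\kappa\mu\ln n$. The operators $N_i$ act on disjoint sets of qubits, so Lemma 5.4 and Fact 2.2 give
$$\operatorname{Tr}e^{-\beta H_F}\le\operatorname{Tr}n^{-2N}\le n^{O_r(1)}.$$
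We may therefore take $z=O_r(\Lambda)$.

Let $P$ project onto the vectors that are symmetric within every block. Then $P^\perp\preceq2N\preceq2\mu G$. Any two edges are related by permutations within blocks, so $P\Pi_TP=PGP/|F|$ for all $T\in F$. Using both inequalities in (1),
$$H_T\preceq\Pi_T\preceq\frac2{|F|}PGP+2P^\perp\preceq\frac4{|F|}G+6P^\perp\preceq\kappa\Big(\frac4{|F|}+12\mu\Big)H_F .$$
Since $|F|\ge D$, we may take $\tau_T=O_K(\kappa\Lambda^6/D)$.

Theorem 3.1 now permits uniform sampling of $F$ at rate $O_K(\kappa\Lambda^9/(\varepsilon^2D))$. By Lemma 4.1(3), the total size over all pieces is $\widetilde O_K(\kappa n/\varepsilon^2)$. The algorithm only has to decompose the hypergraph and sample. ∎

## 6 Lower Bounds from Lines

The following lemma is the obstruction of [BGP25], with blocks of qubits in place of variables.

**Lemma 6.1.** *Partition the $r$ positions into $t$ nonempty blocks. For $l<t$, let $\alpha_l^0,\alpha_l^1$ be unit vectors on block $l$, and write $\alpha^x=\bigotimes_{l<t}\alpha_l^{x_l}$. Let $B$ be a subspace on block $t$. Suppose that:*

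1. *$\alpha^x\otimes B\subseteq\ker M$ for every $x\in\{0,1\}^{t-1}$ other than the all-ones string $\mathbf 1$;*
2. *the energy of $\alpha^{\mathbf 1}\otimes\beta$ under $M$ is not constant over unit vectors $\beta\in B$.*

*Then $\mathrm{SPR}(M,n,\varepsilon)\ge\frac12\lfloor n/r\rfloor^t$ for $\varepsilon\le\varepsilon_0(M)$.*

*Proof.* Choose unit vectors $\beta_0,\beta_1\in B$ with energies $e_0<e_1$, and put $\varepsilon_0=(e_1-e_0)/(4e_1)$. Make $q=\lfloor n/r\rfloor$ disjoint copies of each block, and apply $M$ to all $q^t$ combinations. Let $w$ be an $\varepsilon$-sparsifier of this instance.

Select one copy of each block $l<t$. Put it in state $\alpha_l^1$, and put the other copies in state $\alpha_l^0$. If all copies of block $t$ have states in $B$, then only the $q$ terms containing every selected copy can have nonzero energy. Suppose $w$ keeps $s$ of these terms.

Compare two product states. In the first, every copy of block $t$ is in state $\beta_1$. In the second, the $s$ copies belonging to kept terms are in state $\beta_1$, and the others are in state $\beta_0$. The sparsifier gives both states the same energy, so
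$$(1-\varepsilon)qe_1\le(1+\varepsilon)\big(se_1+(q-s)e_0\big).$$
Hence $(q-s)(e_1-e_0)\le2\varepsilon qe_1$, which gives $s\ge q/2$. Summing over the $q^{t-1}$ selections proves the lemma. ∎

*Proof of Theorem 1.5(2).* Let $\alpha\otimes B\subseteq K$ be a line across a bipartition $\mathcal A\otimes\mathcal B$. We may assume that $\alpha'\otimes B\not\subseteq K$ for some $\alpha'$.

Indeed, suppose instead that $\mathcal A\otimes B\subseteq K$. As $K$ is proper, some product $\alpha'\otimes\beta'$ lies outside it. Choose a two-dimensional $A\subseteq\mathcal A$ containing $\alpha'$, and a nonzero $\beta\in B$. Then $A\otimes\beta\subseteq K$ and $A\otimes\beta'\not\subseteq K$, so we can exchange the two sides.

The linear map $\beta\mapsto\Pi(\alpha'\otimes\beta)$ on $B$ is now nonzero. If it has rank one, then for every $M$ with kernel $K$ the energy vanishes at some unit vectors of $B$ and not at others. If it has rank two, an orthonormal basis of $B$ has linearly independent images in $K^\perp$. Equality of their energies is then a nontrivial real-linear condition on $M$, so it holds only on a set of measure zero. Lemma 6.1 with $t=2$ finishes the proof. ∎

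## 7 Sparsifying Random Hamiltonians

We first record what the kernel of a random predicate avoids.

**Lemma 7.1.** *With probability $1$, the kernel $K$ of a random predicate of rank $R$ has these properties.*

1. *If $R\ge2^{r-1}-1$, then $K$ is line-free.*
2. *$K$ contains no nonzero vector that is a product across more than $b(r,R)$ nonempty blocks.*

*Proof.* Let $V$ have columns $v_1,\dots,v_R$, so that $K=\ker V^\dagger$. Containing a fixed $k$-dimensional subspace imposes $kR$ independent linear conditions on $V^\dagger$. Consider a family of such subspaces parametrized by a projective variety of dimension $e<kR$. The incidence variety has dimension $2^rR-kR+e<2^rR$. So the matrices whose kernel contains a member of the family form a null set.

For lines $\alpha\otimes B$ with $\alpha$ on $c$ qubits, where $1\le c<r$, we have $k=2$ and
$$e=(2^c-1)+2(2^{r-c}-2)\le2^r-3 .$$
This is less than $2R$ when $R\ge2^{r-1}-1$.

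For product vectors with block sizes $r_1,\dots,r_t$, we have $k=1$ and, by convexity,
$$e=\sum_l(2^{r_l}-1)\le2^{r-t+1}+t-2 .$$
This is less than $R$ when $t>b(r,R)$. ∎

*Proof of Theorem 1.2.* **Upper bound.** Rescale $M$ so that $\Pi/\kappa\preceq M\preceq\Pi$ for a constant $\kappa$, and write $b=b(r,R)$. By Lemma 7.1(2), we can choose $L$ and $c$ so that Lemma 4.2 applies to every partition into more than $b$ blocks. Apply Lemma 4.1 with this $L$.

A piece with at most $b$ blocks has at most $|V(F)|^b\le n^{b-1}|V(F)|$ tuples, and we keep all of them.

Any other piece satisfies $H_F\succeq\mathrm{Id}/\tau$, where $\tau=\kappa/(c|F|)$. Then $H_T\preceq\tau H_F$, and $\operatorname{Tr}e^{-\beta H_F}\le1$ for $\beta=\tau|V(F)|$. Theorem 3.1 keeps $\widetilde O(|V(F)|/\varepsilon^2)$ of its terms. The bound follows because $\sum_F|V(F)|=\widetilde O(n)$.

**Lower bound.** Let $t=a(r,R)$. Take $t-1$ single-qubit blocks with $\alpha_l^0=|0\rangle$ and $\alpha_l^1=|1\rangle$, and one block of $r-t+1$ qubits. Split $V^\dagger$ into $R\times2^{r-t+1}$ matrices $A_x$, indexed by $x\in\{0,1\}^{t-1}$. The energy of $|x\rangle\otimes\beta$ is $\|A_x\beta\|^2$.

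The subspace $B=\bigcap_{x\ne\mathbf 1}\ker A_x$ has dimension at least $2^{r-t+1}-R(2^{t-1}-1)\ge2$, and it does not depend on $A_{\mathbf 1}$. The matrices $A_{\mathbf 1}$ for which $\|A_{\mathbf 1}\beta\|$ is constant on the unit sphere of $B$ form a proper real algebraic set. By Fubini's theorem, Lemma 6.1 applies with probability $1$.

**Numerical consequences.** In the range of item 1, $t=2$ satisfies the inequality defining $a$, and no $t\ge3$ satisfies the inequality defining $b$.

For item 2, suppose $x>0$ and put $s=\lceil x/2\rceil-1$. Then $R2^s<2^{r-s}$, so $R(2^s-1)\le2^{r-s}-2$ and $a\ge s+1\ge x/2$. If $R\ge2r$, the inequality defining $b$ forces $2^{r-t+1}\ge R/2$, so $t\le x+2$. ∎

*Proof of Theorem 1.1.* Part 1 follows from Lemma 7.1(1) and Theorem 1.5(1), after rescaling $M$. For part 2, $R\le2^{r-1}-2$ implies $a(r,R)\ge2$, and Theorem 1.2 applies. ∎

**Remark 7.2 (Independent predicates).** [BBP26] also considers drawing each term independently from a fixed bounded distribution, again with $R\ge2^{r-1}+1$. In that model every $R\ge1$ suffices. Absolute continuity gives $\mathbb EM\succ0$, so matrix Chernoff [Tro15] gives $H\succeq\Omega(m)\,\mathrm{Id}$ with probability $1-2^{-\Omega(n)}$ once $m/n$ exceeds a constant. Uniform sampling then works as above. The rank threshold arises only when terms share a predicate.

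## 8 Sparsifying Nullity 1 Predicates

Here the terms have unrelated kernels, so permutation symmetry is unavailable. We bound the partition function through entropy instead. Assume the hypotheses of Theorem 1.3.

**Lemma 8.1.** *For any list $T_1,\dots,T_k$ of terms and any $\theta>0$,*
$$\ln\operatorname{Tr}\exp\Big(-\theta\sum_{a=1}^kH_{T_a}\Big)\le k2^re^{-\theta/\kappa},$$
*where the trace is over the qubits in $\bigcup_aT_a$.*

*Proof.* Let $\rho$ be a state on these qubits. Strong subadditivity [LR73] and nonnegativity of entropy give $S(\rho_{A\cup B})\le S(\rho_A)+S(\rho_B)$, even for overlapping sets. Hence $S(\rho)\le\sum_aS(\rho_{T_a})$.

For a single term, (2) gives
$$S(\rho_T)-\theta\operatorname{Tr}\rho H_T\le\ln\big(1+2^re^{-\theta/\kappa}\big)\le2^re^{-\theta/\kappa}.$$
Sum over the list and apply (2) again. ∎

*Proof of Theorem 1.3.* Given $m'$ remaining terms, put $D=m'/(2n)$, and repeatedly set aside all terms through a qubit of positive degree below $D$. At most $m'/2$ terms are set aside, and we recurse on them. This gives $O(\log m)$ families $F$, each with minimum degree at least some $D\ge|F|/(2n)$. Fix one of them.

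**Partition function.** Let each qubit of $F$ choose a uniformly random term through it. The chosen terms cover $V(F)$, and their expected sum is at most $(r/D)H_F$. Take $\theta=\kappa\ln(2^rn)$. Lemma 8.1, with the convexity and monotonicity from (2), gives
$$\ln\operatorname{Tr}e^{-\beta H_F}\le1\qquad\text{for }\beta=r\theta/D .$$

**Individual terms.** Fix $T\in F$. Let each of its $r$ qubits choose a uniformly random term through it, and let $G_T$ be the sum of the chosen terms. It acts on at most $r^2$ qubits, including those of $T$.

Lemma 8.1 with $\theta_0=\kappa\ln(4r2^r)$ shows that the second-smallest eigenvalue $\lambda_2$ of $G_T$ satisfies $2e^{-\theta_0\lambda_2}\le e^{1/4}$. Thus $\lambda_2\ge1/g$, where $g=3\theta_0$. Let $\chi$ be a unit lowest eigenvector of $G_T$, and put $P=\chi\chi^\dagger$ and $a=\langle\chi,H_T\chi\rangle$. Then $P^\perp\preceq gG_T$ and $PH_TP=aP$. Since $a\le1$, (1) gives
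$$H_T\preceq2a\,\mathrm{Id}+2gG_T,\qquad a\,\mathrm{Id}\preceq2H_T+3gG_T. \tag{9}$$

Let $a_T=\mathbb Ea$, which can be computed by enumerating at most $m^r$ choices. We have $\mathbb EG_T\preceq(r/D)H_F$ and $\sum_{T\in F}\mathbb EG_T=rH_F$. Averaging and summing the second inequality in (9) gives
$$\Big(\sum_Ta_T\Big)\mathrm{Id}\preceq(2+3gr)H_F .$$
The first inequality then gives $H_T\preceq\tau_TH_F$, where
$$\tau_T=2(2+3gr)\frac{a_T}{\sum_{T'}a_{T'}}+\frac{2gr}D$$
and $0/0$ is read as $0$. In particular, $\sum_T\tau_T=O_{r,\kappa}(n)$.

Apply Theorem 3.1 with $z=10\Lambda$. It keeps $O_{r,\kappa}(n\Lambda^3/\varepsilon^2)$ terms from each of the $O(\log m)$ families. ∎

## 9 Conclusion

For almost every predicate with a given kernel, near-linear sparsifiability is decided by whether that kernel contains a line. For random predicates this places the threshold at rank $2^{r-1}-1$, and we have also determined the exponent at every rank from $2^{r-2}+2$ upward. At smaller ranks our two exponents differ by roughly a factor of two.

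**Question 9.1.** Is the sparsification exponent of a random predicate of rank $R$ equal to $\frac12(r-\log_2R)+O(1)$?

The logarithmic overhead in Theorem 1.5 grows with $r$, because of the recursion in Lemma 4.1.

**Question 9.2.** Does every predicate with a line-free kernel have sparsifiers of size $O(n/\varepsilon^2)$, even on arbitrarily weighted hypergraphs?

## References

- **[AZ19]** D. Aharonov and L. Zhou. Hamiltonian sparsification and gap-simulation. ITCS 2019.
- **[BBKP26]** A. Basu, J. Brakensiek, P. K. Kothari, and A. Putterman. Quantum cut sparsifiers. arXiv:2606.09728, 2026.
- **[BBP26]** A. Basu, J. Brakensiek, and A. Putterman. Many Hamiltonians are sparsifiable. arXiv:2605.02211, 2026.
- **[BGP25]** J. Brakensiek, V. Guruswami, and A. Putterman. Tight bounds for sparsifying random CSPs. arXiv:2508.13345, 2025.
- **[BH13]** F. Brandão and A. Harrow. Product-state approximations to quantum ground states. STOC 2013.
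- **[BMR09]** S. Bravyi, C. Moore, and A. Russell. Bounds on the quantum satisfiability threshold. arXiv:0907.1297, 2009.
- **[DS93]** P. Diaconis and L. Saloff-Coste. Comparison techniques for random walk on finite groups. *Annals of Probability* 21, 1993.
- **[FH91]** W. Fulton and J. Harris. *Representation Theory: A First Course.* Springer, 1991.
- **[Für83]** Z. Füredi. On finite set-systems whose every intersection is a kernel of a star. *Discrete Mathematics* 47, 1983.
- **[Kar99]** D. Karger. Random sampling in cut, flow, and network design problems. *Mathematics of Operations Research* 24, 1999.
- **[LR73]** E. Lieb and M. B. Ruskai. Proof of the strong subadditivity of quantum-mechanical entropy. *Journal of Mathematical Physics* 14, 1973.
- **[Min17]** S. Minsker. On some extensions of Bernstein's inequality for self-adjoint operators. *Statistics & Probability Letters* 127, 2017.
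- **[RT12]** P. Raghavendra and N. Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. SODA 2012.
- **[SJ89]** A. Sinclair and M. Jerrum. Approximate counting, uniform generation and rapidly mixing Markov chains. *Information and Computation* 82, 1989.
- **[ST11]** D. Spielman and S.-H. Teng. Spectral sparsification of graphs. *SIAM Journal on Computing* 40, 2011.
- **[Tro15]** J. Tropp. An introduction to matrix concentration inequalities. *Foundations and Trends in Machine Learning* 8, 2015.
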